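# Exact Recurrence Quantification of Spatial Data in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalised recurrence plot of an image with $n$ pixels has $n^2$ entries, and existing exact methods for its quantification visit all of them. We determine how far this can be avoided, in any spatial dimension $d$. For grey-value images, the recurrence rate, laminarity, trapping size and the whole size distribution of vertical hyper-surfaces are obtained exactly in time $O(n\log n)$. The whole distribution of diagonal hyper-surfaces is obtained in time $n^2/2^{\Omega(\sqrt{\log n})}$ for every image, and with an explicit exponent below 2 for noisy images. For $d\ge2$, the determinism admits a worst-case exponent below 2 if and only if the counting of orthogonal vectors does. Under the strong exponential time hypothesis this is impossible, although for time series almost linear time suffices.

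## 1 Introduction

A recurrence plot (RP) records which states of a system lie close to each other [1]. Recurrence quantification analysis (RQA) turns its line structures into numbers [2,3]. Marwan, Kurths and Saparin [4] carried both over to spatial data by replacing lines with hyper-surfaces, and used the resulting measures to assess bone structure. They proposed three-dimensional micro-CT as a further application. However, the RP of a volume of $512^3$ voxels has about $1.8\times10^{16}$ entries.

For time series this cost has received much attention. Parallel implementations [5] and the recent method of Marwan [6] avoid storing the RP, but their exact versions still examine all pairs. Random sampling [6] and discretisation of the phase space [7] are faster, but approximate. The determinism of a time series can be expressed by a few correlation sums [7,8], and such sums can be evaluated by range searching [9]. We know of no exact subquadratic method for the hyper-surface distributions of [4].

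In this work we give such methods, with the definitions of [4] unchanged (Tab. 1). We also show that the correlation-sum shortcut has no counterpart for images, unless a standard conjecture of complexity theory fails.

The closest algorithmic result is due to Abboud, Williams and Yu [10]. They find the longest common substring of two strings with wildcards in randomised time $n^2/2^{\Omega(\sqrt{\log n})}$, and relate this problem to orthogonal vectors. We follow their separation of short and long matches. Here, however, every structure must be counted, and the boundary of a structure no longer consists of two points. The main new steps are the sweep in Sec. 3, the treatment of large hyper-surfaces in Sec. 4.2 and the construction in Sec. 5.1. Other borrowed tools are credited where they are used.

## 2 Recurrence Plots of Spatial Data

Let $\Lambda=\{1,\dots,N\}^d$ be a grid of $n=N^d$ pixels with grey values $x_i\in\mathbb R$, and let $\varepsilon>0$. The RP is

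$$R_{i,j}=\begin{cases}1,& i,j\in\Lambda\text{ and }|x_i-x_j|\le\varepsilon,\\0,&\text{otherwise,}\end{cases}\tag{1}$$

and $S=\sum_{i,j}R_{i,j}$ is the number of recurrence points. Write $Q_l=\{0,\dots,l-1\}^d$ and $\mathbf 1=(1,\dots,1)$. Following [4], the pair $(i,j)$ carries a *diagonal hyper-surface* (HS) of size $l$ if

$$(1-R_{i-\mathbf 1,j-\mathbf 1})(1-R_{i+l\mathbf 1,j+l\mathbf 1})\prod_{k\in Q_l}R_{i+k,j+k}=1,\tag{2}$$

and a *vertical HS* of size $v$ if

$$(1-R_{i,j-\mathbf 1})(1-R_{i,j+v\mathbf 1})\prod_{k\in Q_v}R_{i,j+k}=1.\tag{3}$$

Eq. (3) is the form given in [4] for $d=2$. The general formula there has $j-v\mathbf 1$ in the first factor, which we read as a misprint.

Let $P_V(v)$ count the pairs satisfying (3), and $P_D(l)$ the pairs with $i\ne j$ satisfying (2). As is customary, we leave out the diagonal structures with $i=j$. Their contribution does not depend on the data.

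**Table 1.** The measures of [4] and the times in which they are computed exactly below.

| measure | equation | time |
|---|---|---|
| recurrence rate | $RR=S/n^2$ | $O(n\log n)$ |
| laminarity | $LAM_{HS}=\sum_{v\ge v_{min}}vP_V(v)\big/\sum_{v\ge1}vP_V(v)$ | $O(n\log n)$ |
| trapping size | $TT_{HS}=\sum_{v\ge v_{min}}vP_V(v)\big/\sum_{v\ge v_{min}}P_V(v)$ | $O(n\log n)$ |
| determinism | $DET_{HS}=\sum_{l\ge l_{min}}lP_D(l)\big/S$ | $n^2/2^{\Omega(\sqrt{\log n})}$; with noise, $n^{\alpha+o(1)}$ on average, $\alpha<2$ |
| mean diagonal size | $L_{HS}=\sum_{l\ge l_{min}}lP_D(l)\big/\sum_{l\ge l_{min}}P_D(l)$ | as for the determinism |

The dimension $d$ is fixed. Operations on grey values and on integers of $O(\log n)$ bits take unit time. Logarithms have base 2, $\tilde O$ hides powers of $\log n$, and $[\cdot]$ is the indicator of a statement. Two grid points are *neighbours* if their distance in the maximum norm is one.

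All algorithms first sort the pixels by grey value. The pixels recurrent with $j$ then occupy an interval $I_j$ of ranks, which is found by binary search.

## 3 Quantification of Vertical Hyper-Surfaces

Consecutive rows of the RP differ little, on average, when they are taken in the order of their grey values.

**Theorem 1.** *For every image, $S$ and all values $P_V(v)$ can be computed in time $O(n\log n)$.*

*Proof.* Clearly $S=\sum_j|I_j|$. Let row $r$ be the row of the RP that belongs to the pixel of rank $r$. By symmetry, pixel $j$ is recurrent in row $r$ exactly if $r\in I_j$. As $r$ runs from 1 to $n+1$, each pixel is therefore switched on once and off once.

A *run* is a maximal sequence $j,j+\mathbf 1,\dots,j+(v-1)\mathbf 1$ of switched-on pixels. We perform the $2n$ switches one by one and keep the current runs in a balanced search tree. Switching on destroys at most two runs and creates one. Switching off destroys one and creates at most two. Hence at most $3n$ runs are ever created, in total time $O(n\log n)$. A run created at step $r_1$ and destroyed at step $r_2$ is present in the rows $r_1\le r<r_2$.

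Eq. (3) holds in row $r$ exactly if the run with start $j$ and length $v$ is present and all pixels of $j+Q_v$ are on. This cube lies in $\Lambda$, because the two ends of the run do. The recorded run thus contributes

$$\Big|\{r_1,\dots,r_2-1\}\cap\bigcap_{k\in Q_v}I_{j+k}\Big|$$

to $P_V(v)$, and every HS is counted once.

The intersection over a cube is an interval. We tabulate it for all cubes whose side is a power of two, each from $2^d$ cubes of half the side. This takes time $O(n\log n)$. Any cube is a union of $2^d$ tabulated cubes, so each contribution takes constant time. ∎

The bound is optimal for algebraic computation trees. Indeed, $S=n$ holds exactly if all grey values differ by more than $\varepsilon$. This set of images has $n!$ connected components, so deciding membership requires $\Omega(n\log n)$ operations by Ben-Or's theorem [11].

## 4 Quantification of Diagonal Hyper-Surfaces

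In the *orthogonal vectors* problem, two lists of at most $n$ vectors in $\{0,1\}^D$ are given. One looks for pairs, one vector from each list, with scalar product zero. Let $T(n,D)\ge nD$ be the running time of an algorithm that counts these pairs.

The *orthogonal vectors conjecture* states that not even their existence can be decided in time $O(n^{2-\eta}D^a)$, for any constants $\eta>0$ and $a$. It follows from the strong exponential time hypothesis (SETH). SETH also excludes a common exponent $2-\eta$ for all dimensions $D=c\log n$ with constant $c$ [12].

### 4.1 Small hyper-surfaces

For a finite window $W\subset\mathbb Z^d$ containing 0, call $(i,j)$ *recurrent on $W$* if $R_{i+k,j+k}=1$ for all $k\in W$. Let $C(W)$ count such pairs with $i\ne j$. Expanding (2) gives

$$P_D(l)=C(Q_l)-C(Q_l\cup\{-\mathbf 1\})-C(Q_l\cup\{l\mathbf 1\})+C(Q_l\cup\{-\mathbf 1,l\mathbf 1\}).\tag{4}$$

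Only positions $i$ with $i+W\subset\Lambda$ matter. Their number is also the number of pairs $(i,i)$, which we subtract at the end of each count.

We use the bucketing device of dominance matching [13,14]. For $g\le n$, cut the sorted list into at most $g$ consecutive classes of at most $\lceil n/g\rceil$ pixels. Let $\chi(j)$ be the class of $j$, and $A_i$ the set of classes contained in $I_i$. An interval covers at most two classes partially. Hence

$$R_{i,j}=[\chi(j)\in A_i]+E_{i,j},\tag{5}$$

where $E$ is a 0–1 matrix whose ones can be listed in time $O(n/g)$ per row.

**Lemma 1.** *If $|W|=w$, then $C(W)$ can be computed in time $O(T(n,wg)+w^2n^2/g)$.*

*Proof.* Define vectors indexed by an offset $k\in W$ and a class $c$:

$$u_i(k,c)=[c\notin A_{i+k}],\qquad u'_j(k,c)=[\chi(j+k)=c].$$

They are orthogonal exactly if $\chi(j+k)\in A_{i+k}$ for all $k$. Such pairs are recurrent on $W$, and one orthogonal vectors count gives their number.

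Every other pair recurrent on $W$ has $E_{i+k,j+k}=1$ for some $k$. There are $O(wn^2/g)$ triples $(i,j,k)$ with this property. We test each in time $O(w)$, and count it if the pair is recurrent on $W$ and $k$ is its first offset with $E_{i+k,j+k}=1$. ∎

For very small windows, Bentley's divide-and-conquer method [15] is faster.

**Lemma 2.** *Let $|W|=w=O(\log n)$ and $H=\lceil\log 2n\rceil$. Then $C(W)$ can be computed in time $\tilde O\big(n2^w\binom{H+w}{w}\big)$. The pairs can be listed in additional time $O(n+C(W))$.*

*Proof.* Divide the grey values into cells. Each cell starts at the smallest unassigned value $y_0$ and takes all values up to $y_0+2\varepsilon$. An interval $[y-\varepsilon,y+\varepsilon]$ meets at most two cells. Within one cell, at most one of its two bounding inequalities can be violated.

The condition on $j$ imposed by a position $i$ therefore splits into at most $2^w$ disjoint queries. Each specifies a cell and a one-sided inequality for every offset. Enter each position $j$ as a data point, with its tuple of cells and with each of the $2^w$ tuples of directions. Group queries and data points by these tuples. There are at most $2^{w+1}n$ items, and at most $2n$ in a group.

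After changes of sign, the task in a group is to count pairs with data point $\le$ query in all $w$ coordinates. Split the items at the median of the last coordinate, placing data points first among ties. Recurse on both halves. Recurse also on the data points of the lower half and the queries of the upper half, dropping the last coordinate. When no coordinate remains, all pairs qualify.

For at most $2^H$ items, the cost per item satisfies

$$\tau(H,w)\le\tau(H-1,w)+\tau(H,w-1)+O(1),$$

and is bounded if $H=0$ or $w=0$. Pascal's rule gives $\tau=O\big(\binom{H+w}{w}\big)$. ∎

For $d=1$ one has the known identities [7,8]

$$\sum_{l\ge\mu}P_D(l)=C(Q_\mu)-C(Q_{\mu+1}),\qquad \sum_{l\ge\mu}lP_D(l)=\mu C(Q_\mu)-(\mu-1)C(Q_{\mu+1}).$$

For a time series and fixed $l_{min}$, both diagonal measures thus take time $\tilde O(n)$. For $d\ge2$, the sum of (4) over $l$ does not telescope, and large structures must be counted separately.

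### 4.2 Large hyper-surfaces

The idea is that a union of large cubes has a small boundary. Away from this boundary, the RP need not be evaluated point by point.

**Lemma 3.** *For $1\le\lambda\le N$, all $P_D(l)$ with $l\ge\lambda$ can be computed in time $\tilde O(n^2\lambda^{-d/(d+2)})$.*

*Proof.* For each of the $O(n)$ possible shifts $s\ne0$, let $Z_s=\{i:R_{i,i+s}=1\}$. We must find the cubes $i+Q_l\subset Z_s$ whose outer corners $i-\mathbf 1$ and $i+l\mathbf 1$ are not in $Z_s$.

Put $b=\lceil\lambda^{2/(d+2)}\rceil$ and $B=b^d$. We may assume $\lambda\ge4b$. Otherwise $\lambda$ is bounded, and it suffices to scan each $Z_s$ with a table of partial sums. Put $h=\lfloor\lambda/b\rfloor-1\ge\lambda/(2b)$. Partition $\mathbb Z^d$ into cubic *tiles* of side $b$, and call a tile *full* for $s$ if it lies in $Z_s$.

*Step 1: full tiles.* For a tile $J\subset\Lambda$, Eq. (5) gives

$$\sum_{i\in J}R_{i,i+s}=\sum_{c}\sum_{i\in J}[c\in A_i]\,[\chi(i+s)=c]+\sum_{i\in J}E_{i,i+s},$$

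where terms with $i+s\notin\Lambda$ vanish. As a function of $s$, the first term is a sum of at most $g$ cross-correlations of 0–1 arrays. These are computed exactly by fast convolution in time $\tilde O(ng)$. The second term takes time $O(Bn/g)$ for all $s$ together. The tile is full exactly if the sum equals $B$. With $g=\lceil\sqrt B\rceil$, all tiles and shifts take time $\tilde O(n^2/\sqrt B)$.

*Step 2: core and rim.* Fix $s$. The *core* $K$ consists of the tiles that belong to some $h\times\dots\times h$ block of full tiles. It is found in time $O(n/B)$ with tables of partial sums on the grid of tiles. The *rim* consists of the tiles outside $K$ that have a neighbour in $K$.

Every axis-parallel line of tiles meets $K$ in stretches of length at least $h$. Hence at most $2d|K|/h$ faces separate a core tile from a non-core tile. Pass from a rim tile to a neighbouring core tile by changing one coordinate at a time. This path crosses such a face, and each face serves at most $3^d$ rim tiles. Since $|K|\le n/B$, the rim contains only $O(n/h)$ points.

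Let $Y\subset Z_s$ consist of all points of core tiles, together with the points of $Z_s$ in rim tiles. Membership in $Y$ can be tested in constant time.

Every cube of side at least $\lambda$ in $Z_s$ lies in $Y$. Indeed, the tiles contained in it form a box with all sides at least $h$, so they belong to the core. Every other tile that meets the cube is a neighbour of one of them.

*Step 3: counting.* Let $\partial Y$ be the set of points outside $Y$ that have a neighbour in $Y$. Each of them lies in a rim tile or next to one. Thus $\partial Y$ has $O(n/h)$ points and can be listed in that time. Sort them along the lines of direction $\mathbf 1$, and store them in a range tree, which tests a box for emptiness in polylogarithmic time [15].

Consider consecutive points $z$ and $z'=z+(l+1)\mathbf 1$ of $\partial Y$ on such a line, with $l\ge\lambda$. We count a HS of size $l$ if

- $z+\mathbf 1\in Y$,
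- $z,z'\notin Z_s$, and
- the cube $z+\mathbf 1+Q_l$ contains no point of $\partial Y$.

A cube that meets $Y$ and avoids $\partial Y$ lies in $Y$, by connectedness. So each counted cube satisfies (2). Conversely, the cube of a HS of size $l\ge\lambda$ lies in $Y$ by Step 2. Its outer corners are outside $Z_s$, hence in $\partial Y$, and they are consecutive on their line. It is therefore counted exactly once.

Steps 2 and 3 take time $\tilde O(n/B+n/h)$ per shift. The total is $\tilde O(n^2b^{-d/2}+n^2b/\lambda)$, which is the stated bound. ∎

### 4.3 The whole distribution

We need the counting algorithm of Chan and Williams [16] in the following form. There is a constant $\kappa>0$ such that, deterministically,

$$T(n,D)=O\big(n^2\,2^{-\kappa\sqrt{\log n}}\big)\qquad\text{for }D\le2^{\kappa\sqrt{\log n}}.\tag{6}$$

We recall their argument to make the range of $D$ explicit. Split both lists into groups of at most $q=\lceil2^{\kappa\sqrt{\log n}}\rceil$ vectors. By [17], one can construct in time $q^{O(1)}$ a multiset $\Sigma\subset\{0,1\}^D$ over which the mean of $(-1)^{r\cdot z}$ has modulus at most $1/(3q^2)$, for every nonzero $z\in\{0,1\}^D$. For two groups, rounding then recovers the number of orthogonal pairs from the number of triples $(u,u',r)$ for which $y=\sum_k r_ku_ku'_k$ is odd.

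Choose $t=O(\log q)$ with $2^t>q^2|\Sigma|$. There is an explicit integer polynomial $F$ of degree $2t-1$ with $F(y)\equiv[y\text{ odd}]\pmod{2^t}$ [18]. Expand $\sum_rF(y)$ multilinearly in the products $u_ku'_k$. It has at most $(D+1)^{2t}\le n^{0.1}$ terms if $\kappa$ is small. The numbers of triples for all pairs of groups are thus the entries, modulo $2^t$, of a product of an $\lceil n/q\rceil\times n^{0.1}$ matrix and an $n^{0.1}\times\lceil n/q\rceil$ matrix. Coppersmith's algorithm [19] multiplies $M\times M^{0.17}$ by $M^{0.17}\times M$ matrices in $\tilde O(M^2)$ operations. The time is $\tilde O(n^2/q^2)$, which gives (6).

**Theorem 2.** *For every integer $\lambda\ge2$ with $\lambda^{2d+2}\le n$, all values $P_D(l)$ can be computed in time*

$$O\big(\lambda\,T(n,2\lambda^{3d+2})\big)+\tilde O\big(n^2\lambda^{-d/(d+2)}\big).\tag{7}$$

*In particular:*

*(a) Time $n^2/2^{\Omega(\sqrt{\log n})}$ suffices, deterministically and for every image.*

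*(b) If $T(n,D)=O(n^{2-\eta}D^a)$ for some $\eta>0$ and $a$, then time $O(n^{2-\eta'})$ suffices for some $\eta'>0$.*

*Proof.* Use Lemma 3 for $l\ge\lambda$. For $l<\lambda$, use (4) and Lemma 1 with $g=\lambda^{2d+2}$. There are fewer than $4\lambda$ windows, each of size at most $2\lambda^d$. The terms $w^2n^2/g$ therefore sum to $O(n^2/\lambda)$, and (7) follows.

For (a), take $\lambda=\lfloor2^{\kappa\sqrt{\log n}/(3d+3)}\rfloor$ and apply (6). For (b), take a sufficiently small power of $n$. ∎

## 5 Model Examples

We consider two families of images. The first shows that Theorem 2(b) has a converse. The second includes the two stochastic models of [4] and is easier than the worst case.

### 5.1 Images that encode orthogonal vectors

**Theorem 3.** *Fix $d\ge2$ and $l_{min}\ge1$. The following statements are equivalent, each being meant for some $\eta>0$.*

1. *$DET_{HS}$ can be computed in time $O(n^{2-\eta})$.*
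2. *$L_{HS}$ can be computed in time $O(n^{2-\eta})$.*
3. *All values $P_D(l)$ can be computed in time $O(n^{2-\eta})$.*
4. *Orthogonal pairs can be counted in time $O(n^{2-\eta}D^a)$ for some $a$.*

*Under the orthogonal vectors conjecture, neither measure can be approximated within any constant factor in time $O(n^{2-\eta})$.*

*Proof.* Statement 4 implies 3 by Theorem 2, and 3 implies 1 and 2 by Theorem 1.

For the converse, let $U,U'$ be lists of at most $M$ vectors with $X$ orthogonal pairs. Append to each vector its binary index, in coordinates on which the other list is zero. This makes the vectors within each list distinct and preserves $X$. Let $D$ be the new dimension, and choose $l>\max(D,l_{min})$.

*The shape.* We need a shape in which only one cube can satisfy (2). Put

$$G_l=\big(Q_l+\{0,\dots,l\}\mathbf 1\big)\setminus\{t\mathbf 1:t\ge l\}.$$

It is a union of segments of direction $\mathbf 1$, one on each line that meets $Q_l$. The central segment has $l$ points and is the main diagonal of $Q_l\subset G_l$.

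Every other segment has at least $l+1$ points. On the cube that has it as main diagonal, $k_1-k_2$ takes at least $2l+1$ values. On $G_l$ we have $|k_1-k_2|\le l-1$. Hence this cube is not contained in $G_l$.

*The image.* Give each vector a translated copy of $G_l$, called a block. Number the points of $G_l$ by $\nu=1,2,\dots$ For $r=1,\dots,D$, let segment $r$ be the one through $(r,0,\dots,0)\in Q_l$. The point with number $\nu$ receives the grey value

$$\begin{cases}10\nu+2u_r&\text{on segment $r$ of the block of }u\in U,\\10\nu+1-2u'_r&\text{on segment $r$ of the block of }u'\in U',\\10\nu&\text{on the other segments.}\end{cases}$$

Offsets of this kind are known from the closest pair problem in the maximum norm [20].

Add two identical blocks of shape $G_{l_{min}}$, whose points carry distinct positive multiples of 10 exceeding all values used so far by more than 2. Place the blocks in separate cubic cells of side $2l+1$, so that no two blocks contain neighbouring points. Fill all other pixels with distinct negative multiples of 10, and set $\varepsilon=1$. The image has $n=O(Ml^d)$ pixels.

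*Its hyper-surfaces.* Two different pixels are recurrent only if they have the same position in two blocks of the same shape. Their difference is then constant along the segment. So for $s\neq0$, the set $Z_s$ is a union of whole segments.

The cube of a HS is connected and thus lies in one block. Its main diagonal is a maximal sequence in $Z_s$, hence a whole segment. By the property of the shape, it is the central segment. An ordered pair of vector blocks therefore yields one HS, of size $l$, if all segments $1,\dots,D$ are recurrent, and none otherwise.

Two blocks from the same list differ by 2 on some segment. Blocks of $u$ and $u'$ differ on segment $r$ by $|2u_r+2u'_r-1|$. This equals 3 if $u_r=u'_r=1$, and 1 otherwise. Consequently $P_D(l)=2X$ and $P_D(l_{min})=2$, and all other values vanish. Thus

$$DET_{HS}=\frac{2(lX+l_{min})}{S},\qquad L_{HS}=\frac{lX+l_{min}}{X+1}.\tag{8}$$

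Theorem 1 provides $S$, so either measure determines $X$. With $l=\max(D,l_{min})+1$, each of statements 1 and 2 implies 4.

Finally, fix $\rho\ge1$ and take also $l>2\rho^2l_{min}$. If $X\ge1$, both $S\cdot DET_{HS}$ and $L_{HS}$ exceed their values for $X=0$ by a factor greater than $\rho^2$. An approximation within the factor $\rho$ therefore decides whether $X=0$. ∎

The difficulty comes from the two corner conditions in (2), which may lie arbitrarily far apart. One could instead count the recurrence points with $i\ne j$ that lie in some recurrent diagonal cube of side $l_{min}$. For $d=1$ this is again the numerator of the determinism. By inclusion–exclusion, it is a signed sum of boundedly many $C(W)$ with bounded windows. Lemma 2 computes it in time $\tilde O(n)$ in every dimension.

### 5.2 Noisy images

Order the pixels lexicographically. Call a random image *$p$-noisy*, with $0<p<1$, if the conditional law of each $x_j$, given the earlier pixels, assigns mass at most $p$ to every closed interval of length $2\varepsilon$.

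Any fixed image plus Gaussian white noise of standard deviation $\sigma$ is $p$-noisy with $p=\operatorname{erf}(\varepsilon/(\sigma\sqrt2))$. So is the autoregressive model of [4] with innovations of this standard deviation. Uniform white noise of unit variance is $p$-noisy with $p<1/8$ at $\varepsilon=0.2$.

Put $\psi(\gamma)=(1+\gamma)\log(1+\gamma)-\gamma\log\gamma$. Define $\gamma>0$ and $\alpha(p)$ by

$$\alpha(p)=1+\gamma+\psi(\gamma)=2-\gamma\log(1/p).\tag{9}$$

The middle expression increases from 1 and the last one decreases from 2, so the solution is unique. We have $\alpha(p)<2$ for all $p$, and $\alpha(p)\to1$ as $p\to0$. For example, $\alpha(1/2)<1.84$ and $\alpha(1/8)<1.66$.

**Theorem 4.** *For each fixed $p$, there is an algorithm that computes all values $P_D(l)$ exactly for every image, and whose expected time on $p$-noisy images is at most $n^{\alpha(p)+o(1)}$.*

*Proof.* Let $\lambda=\lceil(\gamma\log n)^{1/d}\rceil$. For $l\le\lambda$, the windows in (4) have at most $(\gamma+o(1))\log n$ points. Since $\binom{H+w}{w}\le2^{H\psi(w/H)}$, Lemma 2 yields all $P_D(l)$ with $l<\lambda$ in time $n^{1+\gamma+\psi(\gamma)+o(1)}$. It also lists the pairs $i\ne j$ that are recurrent on $Q_\lambda$.

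Let $i$ precede $j$, and reveal the pixels in order. Just before $x_{j+k}$ is revealed, $x_{i+k}$ and the outcomes at all earlier offsets are known. The conditional probability of $R_{i+k,j+k}=1$ is thus at most $p$, even if the two windows overlap. The expected length of the list is at most

$$n^2p^{\lambda^d}\le n^{2-\gamma\log(1/p)}.$$

Let $f(i,j)$ be the largest $l$ such that $(i,j)$ is recurrent on $Q_l$, with $f(i,j)=0$ if $R_{i,j}=0$. For a listed pair,

$$f(i,j)=1+\min_{e\in\{0,1\}^d\setminus\{0\}}f(i+e,j+e).$$

Each value on the right is at least $\lambda-1$, and equals $\lambda-1$ if its pair is not listed. Processing the list in decreasing order of $i$ therefore gives $f$ in time $O(\log n)$ per pair.

A HS at $(i,j)$ must have size $f(i,j)$. It exists exactly if the two corner entries in (2) vanish for this size. This gives all $P_D(l)$ with $l\ge\lambda$, and (9) balances the two costs. ∎

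Orthogonal vectors are likewise known to be easier to count on random inputs [21]. Theorem 4 needs neither stationarity nor independence of the pixels.

Under SETH for randomised algorithms, no exponent $\alpha_0<2$ can serve for all $p<1$. To see this, let $D=c\log M$ and $l=\lceil D^{1/d}\rceil$. Repeat the construction of Sec. 5.1 with solid blocks $Q_l$, one pixel per coordinate, and without the two extra blocks. Replace each pixel, independently with probability $1-p\le1/2$, by its own value far from all others. The result is $p$-noisy.

A HS of size $l$ can arise only from an orthogonal pair. A given pair survives with probability $p^{2l^d}$, which is at least $M^{-(2-\alpha_0)/2}$ for $p$ close enough to 1. Hence $O(M^{(2-\alpha_0)/2})$ repetitions would decide the orthogonal vectors problem in expected time $\tilde O(M^{1+\alpha_0/2})$, for every $c$.

## 6 Application to Vector-Valued Data

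The definitions in [4] also allow states $x_i\in\mathbb R^m$, such as colours or embedded patterns, with a norm in place of the modulus in (1).

**Theorem 5.** *Fix $m$, and take the maximum, Manhattan or Euclidean norm. Then $S$ and all values $P_V(v)$ can be computed in time $O(n^{2-\eta})$ for some $\eta=\eta(d,m)>0$. Statements (a) and (b) of Theorem 2, and Theorem 3, remain true.*

*Proof.* We use Matoušek's partition theorem [22]. For $g\le\sqrt n$, any $n$ points in $\mathbb R^a$ can be split into at most $g$ classes of $O(n/g)$ points, each enclosed in a relatively open simplex. Every hyperplane meets, without containing, only $O(g^{1-1/a})$ of the simplices. The construction takes time $O(n^{1+\delta})$ for any fixed $\delta>0$.

Map pixel $j$ to $(x_j,\|x_j\|_2^2,\text{number of }j)\in\mathbb R^{m+2}$. The pixels recurrent with $i$ are those in an intersection of boundedly many half-spaces. Let $A_i$ contain the recurrent classes whose simplices are crossed by none of the bounding hyperplanes. Test the points of the crossed classes directly. This gives (5), with time $O(n/g^\beta)$ per row of $E$, where $\beta=1/(m+2)$.

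Lemmas 1 and 3 use the data only through (5) and single entries of $R$. In Lemma 1, the term $w^2n^2/g$ becomes $w^2n^2/g^\beta$, which is compensated by taking $g=\lambda^{(2d+2)(m+2)}$. In Lemma 3, Step 1 now costs $\tilde O(n^2/B^{\beta/2})$. So (7) holds with other positive exponents of $\lambda$, for $\lambda$ up to a small power of $n$. Statements (a) and (b) follow as before.

For the vertical structures take $g=\lfloor\sqrt n\rfloor$. Eq. (5) gives $S$ in time $O(n^2/g^\beta)$. By symmetry, $R_{i,j}=[\chi(i)\in A_j]+E_{j,i}$. Given a set $J$ of $w$ pixels, tabulate for each class how many $A_j$ with $j\in J$ contain it, and list the ones of $E$ in the rows of $J$. The pixels recurrent with all of $J$ can then be counted in time $O(w^2n/g^\beta)$, as in Lemma 1. They can be listed in time $O(n+wn/g^\beta)$.

For $v<\lambda$, expand (3) as in (4) and count at every $j$. This takes time $O(\lambda^{2d+1}n^2/g^\beta)$. For $v\ge\lambda$, apply Steps 2 and 3 of Lemma 3 to each set $\{j:R_{i,j}=1\}$, finding the full tiles by listing. This takes time $\tilde O(n^2/B+n^2/g^\beta+n^2b/\lambda)$. A small power of $n$ for $\lambda$ gives the bound.

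Theorem 3 follows because the images of Sec. 5.1 embed as $(x_i,0,\dots,0)$. ∎

## 7 Conclusions

All five spatial RQA measures of [4] can be computed exactly without visiting the whole recurrence plot. For grey-value images, three of them cost no more than sorting the pixels. The two diagonal measures admit an exponent below 2 on noisy images. In the worst case, for $d\ge2$, they admit one exactly if the counting of orthogonal vectors does.

The results are asymptotic, and no timings are reported. Theorems 1 and 4 use only elementary operations, whereas Theorem 2(a) relies on fast matrix multiplication and is mainly of theoretical interest. The lower bounds for the diagonal measures are conditional, and their images use a number of grey levels that grows with $n$. The best exponent for a given noise level remains open.

## References

[1] J.-P. Eckmann, S. O. Kamphorst, D. Ruelle, Europhys. Lett. 4 (1987) 973.

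[2] C. L. Webber, J. P. Zbilut, J. Appl. Physiol. 76 (1994) 965.

[3] N. Marwan, N. Wessel, U. Meyerfeldt, A. Schirdewan, J. Kurths, Phys. Rev. E 66 (2002) 026702.

[4] N. Marwan, J. Kurths, P. Saparin, Generalised recurrence plot analysis for spatial data, Phys. Lett. A 360 (2007) 545; arXiv:nlin/0606053.

[5] T. Rawald, M. Sips, N. Marwan, Comput. Geosci. 104 (2017) 101.

[6] N. Marwan, Energy-efficient recurrence quantification analysis, Eur. Phys. J. Spec. Top. (2026), doi:10.1140/epjs/s11734-025-02121-w.

[7] D. Schultz, S. Spiegel, N. Marwan, S. Albayrak, Phys. Lett. A 379 (2015) 997.

[8] M. Grendár, J. Majerová, V. Špitalský, Strong laws for recurrence quantification analysis, arXiv:1302.1734.

[9] Y.-H. Pan, Y.-H. Wang, S.-F. Liang, K.-T. Lee, Comput. Methods Programs Biomed. 104 (2011) 382.

[10] A. Abboud, R. Williams, H. Yu, More applications of the polynomial method to algorithm design, Proc. SODA (2015) 218.

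[11] M. Ben-Or, Lower bounds for algebraic computation trees, Proc. STOC (1983) 80.

[12] R. Williams, Theor. Comput. Sci. 348 (2005) 357.

[13] J. Matoušek, Computing dominances in $E^n$, Inf. Process. Lett. 38 (1991) 277.

[14] A. Amir, M. Farach, Inf. Comput. 118 (1995) 1.

[15] J. L. Bentley, Multidimensional divide-and-conquer, Commun. ACM 23 (1980) 214.

[16] T. M. Chan, R. R. Williams, Deterministic APSP, orthogonal vectors, and more, ACM Trans. Algorithms 17 (2021).

[17] N. Alon, O. Goldreich, J. Håstad, R. Peralta, Random Struct. Algorithms 3 (1992) 289.

[18] R. Beigel, J. Tarui, On ACC, Comput. Complexity 4 (1994) 350.

[19] D. Coppersmith, Rapid multiplication of rectangular matrices, SIAM J. Comput. 11 (1982) 467.

[20] R. David, Karthik C. S., B. Laekhanukit, SIAM J. Discrete Math. 33 (2019) 509.

[21] M. Dalirrooyfard, A. Lincoln, V. Vassilevska Williams, New techniques for proving fine-grained average-case hardness, arXiv:2008.06591.

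[22] J. Matoušek, Efficient partition trees, Discrete Comput. Geom. 8 (1992) 315.
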